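\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\wD}{{\widetilde D}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Sharpness of Welschinger's bound for\\ real rational curves on the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of real rational pseudo-holomorphic curves through given real points is at least the Welschinger invariant. We prove that on the hyperboloid this bound is attained in every bi-degree. More precisely, for any finite collection of real points we construct an open set of real tame almost complex structures for which the real rational curves determined by these points have no solitary nodes.
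\end{abstract}

\section{Introduction}\label{intro}

Welschinger's invariants \cite{W1} provide lower bounds for the numbers of real rational curves through real points, and their size is by now well understood. Itenberg, Kharlamov and Shustin \cite{IKS1} obtained from them the bound $d!/2$ for plane curves of degree $d$, and the bound $\max\{d_1,d_2\}$ for curves of bi-degree $(d_1,d_2)$ on the hyperboloid. They then showed that on all toric Del Pezzo surfaces the Welschinger and Gromov-Witten invariants are logarithmically equivalent \cite{IKS2}. Recursive formulae give the exact values (see, for example, \cite{CZ}).

These results concern the invariant, and they leave open the following question: {\it is the invariant the best lower bound for the number of real curves\/}? The question is raised in \cite[Section 1.2]{W3} in the symplectic category, where the invariants are defined. Welschinger \cite{W2} answered it affirmatively when at most one of the points is real and the real part is a sphere, a torus or, under restrictions, a projective plane. In the present note we answer it for the hyperboloid, in all bi-degrees, in the situation of \cite{IKS1}, where all the points are real.

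Let $Q=\C P^1\times\C P^1$ carry its standard real structure $c$ and a product $\omega$ of Fubini-Study forms of arbitrary areas. An almost complex structure is called {\it real} if $c$ is anti-holomorphic for it. Denote by $\R{\cal J}$ the space of smooth real $\omega$-tame structures on $Q$. Let $D$ be the class of bi-degree $(d_1,d_2)$, where $d_1,d_2\ge1$, and let $\bp$ consist of $2d_1+2d_2-1$ real points. By \cite{W1}, for generic $J\in\R{\cal J}$ the real rational $J$-holomorphic curves of class $D$ through $\bp$ are finite in number, nodal, and nonsingular at $\bp$. Denote their number by $R_D(\bp,J)$. A node is {\it solitary} if its two branches are conjugate. The sum of the signs $(-1)^{\#\{\text{solitary nodes}\}}$ over these curves depends neither on $\bp$ nor on $J$. It is the Welschinger invariant $W_{Q,D}$, and $R_D(\bp,J)\ge W_{Q,D}$.

\begin{theorem}\label{t1}
For any finite collection of points in $\R Q$ there is a non-empty open set ${\cal U}\subset\R{\cal J}$ with the following property. If $J\in{\cal U}$ is generic and $d_1,d_2\ge1$, then no real rational $J$-holomorphic curve of bi-degree $(d_1,d_2)$ passing through $2d_1+2d_2-1$ points of the collection has a solitary node.
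\end{theorem}

All the signs are then positive, and we obtain the optimal form of the lower bound.

\begin{theorem}\label{t2}
For any $d_1,d_2\ge1$ and any collection $\bp$ of $2d_1+2d_2-1$ real points of $Q$, the minimum of $R_D(\bp,J)$ over generic $J\in\R{\cal J}$ is equal to $W_{Q,D}$.
\end{theorem}

For instance, by the computations of \cite{IKS2}, the minimum is $d\cdot4^{d-1}$ in bi-degree $(2,d)$ and $1086$ in bi-degree $(3,3)$.

\begin{remark}
Our construction uses non-integrable structures. We do not prove that the bound is attained for the standard complex structure, and we do not obtain the analogous statement for $\C P^2$ {\rm(}see Section~{\rm\ref{plane})}.
\end{remark}

The proof uses the method of \cite{W2}: one stretches the neck around the real part, and studies the limit cylinders in a covering. We apply it after blowing up the given points, when the real part becomes a hyperbolic surface. An index count of the kind used by Viterbo and Eliashberg (see \cite{EGH}) then shows that solitary nodes can survive only on annuli which follow one-sided closed geodesics. The main new step excludes these annuli. We put all the points on one real generator of $Q$, keep this generator holomorphic near the real part, and destroy it near two conjugate points. A dimension count for local tangency conditions, in the sense of Cieliebak-Mohnke \cite{CM1} and McDuff-Siegel \cite{MS}, shows that near the real part our curves meet the generator only at real points. Each of the above annuli would give a non-real intersection point.

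\section{Curves through points of a broken generator}\label{sec2}

{\bf A. The blown up surface.} We use coordinates $(z,y)$ on $Q$ in which $c(z,y)=(1/\bar z,\bar y)$. A curve has bi-degree $(a,b)$ if $z$ and $y$ have degrees $a$ and $b$ on it. Write $\omega=\alpha\,z^*\sigma+\beta\,y^*\sigma$, where $\sigma$ is the Fubini-Study form of area $1$. A map $u$ of $\C P^1$ is called {\it real} if $u(\bar t)=c(u(t))$.

Isotopies of $\R Q$ extend to real Hamiltonian isotopies of $Q$. Hence Theorem~\ref{t1} depends only on the number $n$ of points, and we may assume $n\ge3$. Let $X$ be the blow-up of $Q$ at $n$ real points of the generator $\{y=0\}$. Denote by $E_1,\dots,E_n$ the exceptional curves, by $E$ their union, and by $Z$ the strict transform of $\{y=0\}$. Put $L=\R X$. We call {\it rigid} the classes
$$\wD=D-\sum_{i\in I}E_i\ ,$$
where $D$ has bi-degree $(d_1,d_2)$ with $d_1,d_2\ge1$, and $|I|=2d_1+2d_2-1$. They are finite in number, and $c_1(X)\cdot\wD=1$.

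\medskip

{\bf B. A generic structure near a fibre.} Let $Q_+$ be another copy of $\C P^1\times\C P^1$, with coordinates $(x,y)$ and the form $\omega_+=\frac\alpha3\,x^*\sigma+\beta\,y^*\sigma$.

\begin{lemma}\label{l1}
There is an $\omega_+$-tame structure $J_+$ on $Q_+$, standard on $\{|x|\le1\}$, such that every non-constant $J_+$-holomorphic map $v:\C P^1\to Q_+$ has the following properties, where $(a,b)$ is its bi-degree.
\begin{itemize}
\item[(i)] $a,b\ge0$.
\item[(ii)] Let $t$ be an isolated zero of $x\circ v$, of order $m$, and let $k\in\{0,1,\dots,\infty\}$ be the order of vanishing of $y\circ v$ at $t$. Then $m+k\le2a+2b$.
\item[(iii)] If equality holds in {\rm(ii)}, then $y\circ v\notin\R P^1$ at all the other zeros of $x\circ v$.
\end{itemize}
\end{lemma}

{\bf Proof}. A sphere contained in $\{|x|\le1\}$ covers a fibre $\{x={\rm const}\}$, and there is nothing to prove. Any other simple sphere has injective points in $\{|x|>1\}$, where the structure may be varied freely.

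On the universal moduli space of such spheres, the evaluation of holomorphic jets at distinct marked points mapped to $\{|x|<1\}$ is a submersion (see \cite[Section 6]{CM1} and \cite{MS}). Indeed, the sections of $v^*TQ_+$ vanishing to given orders at these points are the sections of a twisted bundle. An element of the cokernel of the twisted Cauchy-Riemann operator which annihilates all the variations of the structure vanishes near an injective point, and hence everywhere.

Thus, for generic $J_+$, all the spaces of simple spheres used below have the expected dimension. Spheres of bi-degree $(a,b)$ form a space of real dimension $2(2a+2b-1)$, so $a+b\ge1$. Together with the adjunction inequality $(a-1)(b-1)\ge0$, this gives (i). Spheres with a marked point at which $x$ and $y$ vanish to orders at least $m$ and $k$ form a space of dimension $2(2a+2b-m-k)$, which gives (ii). A second marked point with $x=0$ and $y\in\R P^1$ lowers this dimension by $1$, which gives (iii).

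Passing to a cover of degree $l$ multiplies $(a,b)$ by $l$, and multiplies $m$ and $k$ by the local degree at $t$. So (i) and (ii) persist. If equality holds for the cover, it holds for the simple curve and the cover is totally ramified at $t$. Hence (iii) persists too. \proofend

{\bf C. Admissible structures.} For small $\eps>0$, consider the real K\"ahler form
$$\omega_\eps=\frac\alpha3\Big((\eps z)^*\sigma+z^*\sigma+(z/\eps)^*\sigma\Big)+\beta\,y^*\sigma\ ,$$
which is cohomologous to $\omega$. The substitution $x=\eps z$ identifies the part $\{|z|>2\}$ of $X$ with $\{|x|>2\eps\}\subset Q_+$. As $\eps\to0$, the form $\omega_\eps$ tends to $\omega_+$ on compact subsets of $\{x\ne0\}$. Put
$$U_\eps=\{1/2<|z|<2,\ \operatorname{dist}(y,\R P^1)<\eps\}\subset X\ ,$$
the distance being spherical. This is an invariant neighborhood of $L\cup E$.

Let $\Omega_\eps$ be the real K\"ahler form on $X$ obtained from $\omega_\eps$ by the usual modification of potentials near the blown up points, performed inside $U_\eps$. Thus, near $E_i$ it equals $dd^c(r^2+\kappa\log r^2)$, where $\kappa>0$ is small and $r$ is the norm in real holomorphic coordinates having $\{y=0\}$ as an axis. The area of $\wD$ is less than $\alpha d_1+\beta d_2$.

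We call a triple $(J,Z',E')$ {\it $\eps$-admissible} if
\begin{itemize}
\item $Z'$ and $E'=\bigsqcup E'_i$ are obtained from $Z$ and $E$ by isotopies through real symplectic surfaces, supported in $U_\eps$;
\item $J$ is a real $\Omega_\eps$-tame structure for which $Z'\cap U_\eps$ and $E'$ are holomorphic;
\item $J$ is standard on $\{\eps\le|z|\le1/\eps\}\setminus U_\eps$;
\item on $\{|x|\ge1\}$, the structure $J$ is $\eps$-close to $J_+$ in a fixed metric defining the $C^\infty$ topology.
\end{itemize}
No bound on $J$ is imposed inside $U_\eps$. This will allow us to stretch the neck there after $\eps$ has been fixed.

\begin{proposition}\label{p1}
If $\eps$ is small enough, then for any $\eps$-admissible triple and any real $J$-holomorphic map $u:\C P^1\to X$ of rigid class one has
$$u^{-1}\big((Z'\cup E')\cap U_\eps\big)\subset\R P^1\ .$$
\end{proposition}

{\bf Proof}. Consider a sequence of admissible triples with $\eps\to0$ and of real maps $u$ of a fixed rigid class $\wD$. It suffices to prove the inclusion for the far terms of a subsequence. We omit the index of the sequence.

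\smallskip

{\it The limit near $z=\infty$}. Pseudo-holomorphic curves whose area and genus are bounded on each set of an exhaustion have a subsequence which converges in the Gromov sense over compact sets \cite[Theorem 1]{FH}. We obtain in $\{x\ne0\}\subset Q_+$ a proper nodal $J_+$-holomorphic limit curve $v$ of genus zero and finite area.

Over $0<|x|\le1$, the curve $v$ consists of finitely many fibres and of a branched covering of degree $d_1$. Since the genus is zero, this covering has finitely many branch points and nodes. So near $x=0$ the curve is a finite union of punctured discs, and $v$ extends over the punctures by removal of singularities. By Lemma~\ref{l1}(ii), none of these discs lies in $\{y=0\}$.

Surround the values of $y$ at the punctures, and their conjugates, by a symmetric system of small disjoint closed round discs $\Delta_j\subset\C P^1$. We take those with non-real centers disjoint from $\R P^1$. Choose $\varrho\in(0,1)$ so small that the part of $v$ over $|x|\le\varrho$ consists of discs without nodes, on each of which
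\begin{itemize}
\item $x$ is unramified, and $y$ does not vanish, outside the center;
\item $y$ takes values in the interior of one $\Delta_j$.
\end{itemize}

{\it Cutting the sphere}. For small $\eps$, the preimages under $u$ of $|z|=\varrho/\eps$ and $|z|=\eps/\varrho$ are unions of circles. Each circle $\Gamma$ of the first kind is close to the boundary of one of the above discs of $v$. Denote by $m_\Gamma\ge1$ and $k_\Gamma\ge0$ the orders of vanishing of $x$ and $y$ at the center of this disc. The circles of the second kind are conjugate to these, and we give conjugate circles the same numbers.

The circles cut $\C P^1$ into {\it inner} pieces $V$, lying over $\eps/\varrho\le|z|\le\varrho/\eps$, and {\it outer} pieces $B$. The adjacency graph of the pieces is a tree. For any piece $P$, let $b_P$ be the degree of $y\circ u|_P$ over the complement of the interiors of the $\Delta_j$. Then $\sum_Pb_P=d_2$.

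For an outer piece put $a_B=\sum_{\Gamma\subset\partial B}m_\Gamma$. The limit of $B$, or of its conjugate, completed by the discs, is a closed $J_+$-curve of bi-degree $(a_B,b_B)$. Lemma~\ref{l1}, applied to its components, gives
\begin{equation}\label{e1}
b_B\ge0,\qquad m_\Gamma+k_\Gamma\le2a_B+2b_B\quad\text{for}\ \Gamma\subset\partial B\ .
\end{equation}

For an inner piece let $a_V$ be the degree of $z\circ u|_V$. It equals the sum of the $m_\Gamma$ over the boundary circles of $V$ of either kind. Thus $a_V\ge1$ and $\sum_Va_V=d_1$. Fix a non-real value $y_*$ outside the $\Delta_j$. For small $\eps$ the generator $\{y=y_*\}$ misses $U_\eps$, so it is $J$-holomorphic over the annulus. Hence $b_V\ge0$.

\smallskip

{\it The count}. Let $V_0$ be the piece containing $\R P^1$. Below, $\Gamma$ runs over the boundary circles of $V_0$, and $B(\Gamma)$ is the outer piece adjacent to $\Gamma$. The function $y/(y-y_*)$ has zero divisor $Z+E$, and $Z'+E'$ differs from it by an isotopy in $U_\eps$. The argument principle gives
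$$u(V_0)\cdot(Z'+E')=b_{V_0}+\sum_\Gamma k_\Gamma\ .$$
Since $\sum_\Gamma m_\Gamma=2a_{V_0}$, we get the identity
\begin{equation}\label{e2}
2d_1+2d_2-u(V_0)\cdot(Z'+E')=b_{V_0}+S_1+2S_2+2S_3\ ,
\end{equation}
where
$$S_1=\sum_\Gamma\big(2a_{B(\Gamma)}+2b_{B(\Gamma)}-m_\Gamma-k_\Gamma\big),\qquad
S_2=\sum_{V\ne V_0}a_V-\sum_\Gamma\big(a_{B(\Gamma)}-m_\Gamma\big),$$
and $S_3$ is the sum of the $b_P$ over the pieces other than $V_0$ and the $B(\Gamma)$.

The terms of $S_1$ and $S_3$ are non-negative, and $S_1$ is even because the circles come in conjugate pairs. The number $a_{B(\Gamma)}-m_\Gamma$ is the sum of $m_{\Gamma'}$ over the remaining boundary circles $\Gamma'$ of $B(\Gamma)$. As the graph is a tree, all these circles $\Gamma'$, for all $\Gamma$, lead to pairwise distinct pieces $V\ne V_0$, and $m_{\Gamma'}\le a_V$. Hence $S_2\ge0$, and $S_2=0$ only if every $V\ne V_0$ is adjacent to some $B(\Gamma)$.

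By positivity of intersections, $u^{-1}(E'_i)$ is empty for $i\notin I$ and is a single point for $i\in I$. This point is real, so $u(V_0)\cdot E'=2d_1+2d_2-1$. The left-hand side of (\ref{e2}) therefore equals $1-u(V_0)\cdot Z'$. Since $Z'$ is holomorphic over the annulus, $u(V_0)\cdot Z'\ge0$. It follows that
$$u(V_0)\cdot Z'\le1,\qquad S_1=S_2=S_3=0\ .$$
In particular, at most one point of $V_0$ is mapped to $Z'$, and it is real.

\smallskip

{\it The other pieces}. It remains to show that no piece other than $V_0$ meets $U_\eps$. This is clear for the outer pieces. Let $V\ne V_0$ be inner. It is adjacent to some $B(\Gamma)$, and $b_V=0$. Since equality holds in (\ref{e1}) for $\Gamma$, the limit of $B(\Gamma)$ has only one non-constant component, and Lemma~\ref{l1}(iii) applies to it. So $y\circ u$ maps the circle between $B(\Gamma)$ and $V$ into a disc $\Delta_j$ disjoint from $\R P^1$.

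For small $\eps$, the generators $\{y=y'\}$ with $y'\in\partial\Delta_j$ are holomorphic over the annulus. As $b_V=0$, the curve $u(V)$ misses all of them. By connectedness, $y(u(V))\subset\Delta_j$, and $u(V)$ misses $U_\eps$. \proofend

From now on we fix such an $\eps$, small enough for $\Omega_\eps$ to tame $J_+$ on $\{|x|\ge1\}$. We write $U=U_\eps$ and $\Omega=\Omega_\eps$.

\section{Elimination of solitary nodes}\label{sec3}

{\bf A. A hyperbolic neck.} Put $\gamma_0=\R Z$ and $\gamma_i=\R E_i$. Cutting $L$ along $\gamma_0,\dots,\gamma_n$ gives an annulus with $2n$ corners on each boundary circle. Its core, together with arcs joining the core to the midpoints of the sides, divides it into $4n$ pentagons, four at each interior vertex. Making these pentagons regular and right-angled, we get a hyperbolic metric on $L$ in which $\gamma_0,\dots,\gamma_n$ are geodesics crossing orthogonally.

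Identify $T^*L$ with $TL$, and equip it with the form $dp\wedge dq$ and the involution $(q,p)\mapsto(q,-p)$. A closed geodesic $\gamma$, possibly multiple and parametrized by arc length, defines the cylinder
$$S_\gamma:\ (s,r)\mapsto(\gamma(s),r\dot\gamma(s)),\quad r\in\R\ .$$
Its two ends lie over the closed Reeb orbits given by the two orientations of $\gamma$.

Choose a smooth positive function $\rho(r)$, constant near $0$ and equal to $r$ for $r\ge1$. For $\tau>0$, let $I_\tau$ be the structure on $T^*L$ which sends the vertical lift of $\tau\rho(|p|/\tau)\xi$ to the horizontal lift of $\xi$, for any $\xi\in TL$. It is real and compatible with the symplectic form, and all the $S_\gamma$ are holomorphic for it. On $\{|p|\ge\tau\}$ it coincides with a cylindrical structure $I_0$, defined on $T^*L\setminus L$ and independent of $\tau$.

\medskip

{\bf Claim A}. There is a neighborhood $N\subset U$ of $L$, equivariantly symplectomorphic to $\{|p|\le r_0\}\subset T^*L$, with the following property. By isotopies through real symplectic surfaces, supported in $U$, one can move $Z$ and $E_i$ to surfaces $Z'$ and $E'_i$ which coincide in $N$ with $S_{\gamma_0}$ and $S_{\gamma_i}$, and are pairwise disjoint outside $L$.

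\medskip

(Claims A and B are proved in the Appendix.) The involution acts freely outside $L$. Hence $I_0$ extends from $N\setminus L$ to a real structure $J_0$ on $X\setminus L$ which satisfies the conditions of admissibility there and is $\Omega$-compatible along $E'$. Replacing $I_0$ by $I_\tau$ in $N$, for $0<\tau<r_0$, we get admissible triples $(J_\tau,Z',E')$. Letting $\tau\to0$ is stretching the neck along $\partial N$.

\medskip

{\bf B. Indices.} Over $N$, the vertical Lagrangian distribution trivializes the square of the anti-canonical bundle of $X$. For a surface $P$ mapped to $X$ with boundary or ends in $N$, let $\mu(P)$ be the relative Chern number of this square. The number $\mu$ is additive, vanishes for surfaces in $N$, and equals $2c_1$ for closed surfaces. Modulo $2$, it is the value of $w_1(L)$ on the projection of $\partial P$.

The closed Reeb orbits are hyperbolic, and their unstable directions are transverse to the vertical ones. So the Conley-Zehnder index of an orbit, in any trivialization, is the number of half-turns of the vertical line field. Hence a punctured $J_0$-holomorphic sphere $v:\Sigma\to X\setminus L$ asymptotic to Reeb orbits has index $\mu(v)-\chi(\Sigma)$ (cf.\ \cite{CM2,W2}). We allow the set of punctures to be empty.

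\begin{lemma}\label{l2}
One can choose $J_0$ so that $\mu(v)\ge\chi(\Sigma)$ for every such non-constant $v$.
\end{lemma}

{\bf Proof}. Small real perturbations of $J_0$ in the open set
$$O=\{|z|>1/\eps\}\cup\{|z|<\eps\}\cup\big(U\setminus(N\cup Z'\cup E')\big)$$
preserve all our requirements. For a generic perturbation, every simple curve which meets $O$ has non-negative index. This is the usual transversality theorem \cite{Dr}, in its real form (cf.\ \cite{W1,W2}). If the image of the curve is not invariant, one perturbs near an injective point whose conjugate is off the curve. The curves with invariant image form manifolds whose dimension is half the index.

Let $v$ be simple and disjoint from $O$. If it misses $U$, it is a standard holomorphic sphere disjoint from $\{z=0\}$. So it is a fibre, of index $2$. Suppose that it meets $U$. By Stokes' theorem it is not contained in $N$, so it has an open part in $U\setminus N$, which must lie in $Z'\cup E'$. If this part were in $Z'$, unique continuation would make $v$ follow $Z'$ as far as $|z|=\eps^{\pm1}$, and by the maximum principle $v$ would enter $O$. Hence $v$ is a half of some $E'_i$, and $\mu=\chi=1$.

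For a cover of degree $l$, the number $\mu$ is multiplied by $l$, while $\chi$ is at most $l$ times that of the simple curve. \proofend

{\bf C. Spheres in a long neck.} Fix $J_0$ as in Lemma~\ref{l2}.

\begin{proposition}\label{p2}
Let $\tau$ be small enough, and let $u$ be a non-constant $J_\tau$-holomorphic sphere whose area does not exceed that of some rigid class. Then $c_1(u)\ge1$. If $c_1(u)=1$, then for some $r\in(0,r_0)$ every component $A$ of $u^{-1}\{|p|\le r\}$ is an annulus such that
\begin{itemize}
\item[(a)] $u(A)$ meets $Z'\cup E'$;
\item[(b)] the lift of $u|_A$ to the covering of $T^*L$ with fundamental group $u_*\pi_1(A)$ is an embedding.
\end{itemize}
\end{proposition}

{\bf Proof}. Again it suffices to treat the far terms of a subsequence of any sequence with $\tau\to0$. By the compactness theorem of symplectic field theory \cite{BEHWZ,CM2}, we may assume that the spheres converge over compact subsets of $X\setminus L$ to a nodal punctured $J_0$-curve asymptotic to Reeb orbits. Take $r$ small, and then $\tau$ small. The preimage of $\{r/2\le|p|\le r\}$ then consists of collars which are as $C^1$-close as we wish to the cylinders over these orbits. The preimage of $\{|p|=r\}$ cuts the sphere into pieces $A$, mapped to $\{|p|\le r\}$, and remaining pieces $B$.

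If $B$ has $s$ boundary circles and its limit has $l\ge1$ non-constant components, Lemma~\ref{l2} gives $\mu(B)\ge2l-s\ge\chi(B)$. No piece $A$ is a sphere, since $\Omega$ is exact on $N$. None is a disc, since closed geodesics are not contractible. So $\mu(A)=0\ge\chi(A)$. Summing over all the pieces, we obtain $2c_1(u)\ge2$.

Suppose that $c_1(u)=1$. Then $\mu=\chi$ on every piece, so each $A$ is an annulus. A free homotopy class contains only one closed geodesic, hence the two collars of $A$ follow the two ends of one cylinder $S_\gamma$. A boundary circle of $A$ bounds in $\C P^1$ a disc with $\mu=\chi=1$. Therefore $w_1(L)$ does not vanish on $\gamma$.

The complement of $\gamma_1\cup\dots\cup\gamma_n$ in $L$ is orientable. So either $\gamma$ crosses one of these geodesics transversally, or it is a multiple of one of them and crosses $\gamma_0$ transversally. Let $\gamma_j$ be the geodesic crossed. The ends of $S_\gamma$ and $S_{\gamma_j}$ are disjoint. After a small deformation of the collars, $u|_A$ agrees near its boundary with $S_\gamma\cap\{|p|\le r\}$. As $H_2(T^*L;\Z)=0$, these two annuli are homologous relative to the boundary. Thus
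$$u(A)\cdot S_{\gamma_j}=S_\gamma\cdot S_{\gamma_j}>0\ ,$$
which proves (a).

The covering in (b) is $T^*M$, where $M$ is an open M\"obius band in which $\gamma$ lifts to a simple closed geodesic. There $S_\gamma$ is embedded, and so are the two collars of the lifted annulus $\tilde A$. The relative adjunction formula (see \cite{Hu}), with respect to a normal framing of the boundary, reads
$$2\delta(\tilde A)=\tilde A\cdot\tilde A-c_1(\tilde A)+\chi(A)\ ,$$
where $\delta$ counts the double and critical points with positive weights. Since $H_2(T^*M;\Z)=0$, the right-hand side is the same as for $S_\gamma$, that is, zero. This proves (b). \proofend

{\bf D. Proof of Theorems \ref{t1} and \ref{t2}.} Call a real map of $\C P^1$ to $X$ or $Q$ {\it clean} if it is an immersion along $\R P^1$ and sends no other point to the real part. Along $\R P^1$, the normal derivative of a clean map is anti-invariant, and hence not tangent to the real part. So cleanness is a $C^1$-open condition on real maps. A clean curve has no solitary nodes.

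Call a real $\Omega$-tame structure on $X$ {\it good} if, for every rigid class $\wD$,
\begin{itemize}
\item[(1)] $\wD$ is not a sum of two or more classes of non-constant holomorphic spheres;
\item[(2)] every real holomorphic sphere of class $\wD$ is clean.
\end{itemize}

We show that $J_\tau$ is good for small $\tau$. Property (1) follows from Proposition~\ref{p2}, since $c_1(X)\cdot\wD=1$. Let $u$ be real of class $\wD$, and consider the annuli of Proposition~\ref{p2}, which cover $u^{-1}(L)$. One of them, $A_0$, contains $\R P^1$ and is invariant. Any other would contain, by (a), a non-real point mapped to $(Z'\cup E')\cap U$. This contradicts Proposition~\ref{p1}, so $u^{-1}(L)\subset A_0$.

Let $\tilde u$ be the lift of $u|_{A_0}$ given by (b). The maps $\tilde u(\bar t)$ and $c(\tilde u(t))$ lift the same map and agree on $\R P^1$, so they coincide. If $u(t)\in L$, then $\tilde u(t)=\tilde u(\bar t)$. As $\tilde u$ is an embedding, $t$ is real and $u$ is clean.

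It remains to return to $Q$. Fix a good $J_\tau$.

\medskip

{\bf Claim B}. There are real $\Omega$-tame structures $J^{(\nu)}$, bounded in $C^1$ and converging to $J_\tau$ in $C^0$, with the following property. Each $(X,J^{(\nu)})$ is equivariantly isomorphic to the blow-up of $(Q,J')$ at $n$ real points, where $J'\in\R{\cal J}$ depends on $\nu$ and is integrable near these points. The isomorphism preserves bi-degrees and takes the $E'_i$ to the exceptional curves.

\medskip

Gromov compactness applies to such a sequence \cite{IS}, and in the absence of bubbling the $C^1$-bound gives $C^1$-convergence by elliptic regularity. Hence (1) holds for $J^{(\nu)}$ when $\nu$ is large, and spheres of rigid class cannot bubble as $\nu\to\infty$. Parametrize the real ones so that $0,1,\infty$ go to three of the $E'_i$. They then subconverge in $C^1$ to real $J_\tau$-spheres, which are clean. So $J^{(\nu)}$ is good for large $\nu$. Fix such a $\nu$, and let $J'$ and $p_1,\dots,p_n\in\R Q$ be given by Claim B.

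Consider a union of $J'$-holomorphic spheres of total class $D$ which passes through the points $p_i$, $i\in I$. The classes of their strict transforms, together with non-negative multiples of the $E'_i$, add up to $\wD$. By (1), there is only one sphere, and its strict transform has class $\wD$. In particular, this transform meets each $E'_i$ transversally and in at most one point. If the sphere is real, it is therefore clean in $Q$, by (2).

We apply Gromov compactness once more, now on $Q$, and parametrize real spheres so that $0,1,\infty$ go to three of the $p_i$. We find a neighborhood ${\cal U}$ of $J'$ in $\R{\cal J}$ such that, for $J\in{\cal U}$, all real $J$-holomorphic spheres of class $D$ through the $p_i$, $i\in I$, are clean. One neighborhood serves the finitely many pairs $(D,I)$. For generic $J$, the real rational curves through these points are nonsingular at them, and so they have real parametrizations. This proves Theorem~\ref{t1}.

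For generic $J\in{\cal U}$ every curve is counted with the sign $+1$, so $R_D(\bp,J)=W_{Q,D}$. Together with Welschinger's inequality, this proves Theorem~\ref{t2}. \proofend

\section{A remark on the projective plane}\label{plane}

The last step in the proof of Proposition~\ref{p1} uses a special feature of the hyperboloid. The pieces $V\ne V_0$ are close to non-real generators, and these have no real points. If one replaces $Z$ by a real line in $\C P^2$, the natural counterparts of these pieces are non-real lines. Each of them meets $\R P^2$, and so one should expect solitary nodes which the stretching does not remove. Thus our argument does not decide whether Welschinger's bound for $3d-1$ real points of the plane is sharp in every degree.

\section*{Appendix}

{\it Proof of Claim A}. By the equivariant Weinstein theorem, a neighborhood of $L$ is identified with a neighborhood of the zero section in $T^*L$. Let $S$ be one of the surfaces $Z,E_1,\dots,E_n$, and put $\gamma=S\cap L$. Along $\gamma$, the tangent plane of $S$ is invariant and symplectic. So it is spanned by $\dot\gamma$ and a vertical vector $\xi(s)$, which we normalize by $\langle\xi,\dot\gamma\rangle=1$. At the points $\gamma_0\cap\gamma_i$, the surfaces $Z$ and $E_i$ are $\Omega$-orthogonal and the geodesics are orthogonal. Hence $\xi=\dot\gamma$ at these points.

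The real surface $(s,r)\mapsto(\gamma(s),r\xi(s))$ is tangent to $S$ along $\gamma$. A $C^1$-small real isotopy, supported near $\gamma$, makes $S$ coincide with it near $L$. This isotopy keeps the surfaces symplectic and creates no new intersections.

Next, replace $\xi(s)$ by
$$\xi(s)+t\,h(r)\big(\dot\gamma(s)-\xi(s)\big),\quad 0\le t\le1\ ,$$
where $h$ is an even function with much smaller support, equal to $1$ near $0$. The form $p\,dq$ restricts to $r\,ds$ for all $t$, so the surfaces remain symplectic. They remain real and embedded. The points move inside the fibres of $T^*L$, and nothing moves over $\gamma_0\cap\gamma_i$, so no new intersections appear. For $t=1$ the surface agrees with $S_\gamma$ near $L$. It remains to take $r_0$ small. \proofend

{\it Proof of Claim B}. An isotopy of closed real symplectic surfaces is induced by a real Hamiltonian isotopy, so we may assume that $E'=E$. A neighborhood of $E_i$ is a disc bundle in the tautological Hermitian line bundle, and outside $E_i$ we have $\Omega=dd^c\varphi$ with $\varphi=r^2+\kappa\log r^2$.

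For a real complex structure $j$ on $E$, inducing the given orientation, let $K_j$ be the structure near $E$ which is standard on the fibres and is the lift of $j$ on the horizontal planes of the Hermitian connection. It is integrable. The form $d^c\varphi$ does not depend on $j$, and $\Omega$ is K\"ahler for $K_j$, with the same potential.

Being compatible along $E$, the structure $J_\tau$ preserves there both $TE$ and the fibre directions. The flow of a fibrewise quadratic Hamiltonian, cut off away from $E$, makes $J_\tau$ standard on the latter, and this flow can be taken real. Then $J_\tau=K_j$ along $E$ for some $j$, so that $J_\tau-K_j=O(r)$. Interpolating, we get real tame structures $J^{(\nu)}$ equal to $K_j$ for $r\le1/\nu$ and to $J_\tau$ for $r\ge2/\nu$. They are bounded in $C^1$ and converge to $J_\tau$ in $C^0$.

Join the standard structure $j_0$ on $E$ to $j_1=j$ by a path of real complex structures $j_t$. Each $K_{j_t}$ is the structure of a holomorphic line bundle of degree $-1$ over each $E_i$, and these bundles are isomorphic to ${\cal O}(-1)$ smoothly in $t$. Contracting $E$, we obtain a smooth family $Q_t$ of closed manifolds with involution, where $Q_0=Q$.

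Near each contracted point choose an invariant smooth strictly plurisubharmonic function $\psi_t$, depending smoothly on $t$. Replace $\varphi$ by a regularized maximum of $\varphi$ and $\psi_t-C$. Since $\varphi\to-\infty$ at this point, for large $C$ the change is confined to $r<1/\nu$. We get real symplectic forms $\omega_t$ on $Q_t$ which are K\"ahler for $r<1/\nu$ and equal to $\Omega$ elsewhere. In particular, $\omega_1$ tames the structure induced by $J^{(\nu)}$ on $Q_1$.

The periods of $\omega_t$ on the two generators are $\alpha$ and $\beta$ for all $t$. The form $\omega_0$ is K\"ahler for the standard structure of $Q$, so it is joined to $\omega$ by a segment of cohomologous real symplectic forms. The equivariant Moser argument now identifies $(Q_1,\omega_1)$ with $(Q,\omega)$, preserving the involution and the bi-degrees. \proofend

\end{document}
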